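\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{{\overline{\mathbb{Q}}}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\End}{\op{End}}
\newcommand{\cEnd}{\mathcal{E}\!\op{nd}}
\newcommand{\cHom}{\mathcal{H}\!\op{om}}
\newcommand{\dgPer}{\op{dgPer}}
\newcommand{\dgFlag}{\op{dgFlag}}
\newcommand{\Perv}{\op{Perv}}
\newcommand{\DR}{\op{DR}}
\newcommand{\Ho}{\op{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\define}[1]{\textbf{#1}}

\begin{document}

\title[Equivariant Sheaves and the Transcendence of $\pi$]
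{Equivariant Sheaves on Flag Varieties and the Transcendence of $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant Derived Category, Flag Variety, Formality, Periods}
\subjclass[2020]{14M15, 14F10, 16E45}

\begin{abstract}
We give a short proof of Schn\"urer's theorem, which describes
Borel-equivariant sheaves on a partial flag variety by dg modules over an
extension algebra. The formality statement behind it is obtained by
comparing a Betti and a de Rham form of the same dg algebra and
differentiating the comparison map with respect to $2\pi\sqrt{-1}$.
No category of mixed sheaves is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a
parabolic subgroup of a connected reductive group $G$ over $\CC$. Write
$\mathcal S$ for the set of $B$-orbits in $X=G/P$. We fix a coefficient
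field $K$ of characteristic zero and consider the bounded constructible
equivariant derived category $\Db_{B,c}(X)$ of \cite{BL}. Its simple
perverse objects are the intersection complexes $\IC_B(S)$ for
$S\in\mathcal S$. Their sum $\IC_B(\mathcal S)$ has the graded extension
algebra $\mathcal E=\Ext(\IC_B(\mathcal S))$, to which we give the zero
differential. For a dg algebra $A$, the thick subcategory generated by $A$
in the derived category of right dg $A$-modules is denoted by $\dgPer(A)$.

We prove the following theorem, which for real and complex coefficients is
the main result of Schn\"urer's article \cite{Sch}.

\begin{theorem}[{cf.\ Theorem~\ref{t:main}}]
\label{t:intro}
The triangulated categories $\Db_{B,c}(X)$ and $\dgPer(\mathcal E)$ are
equivalent. The equivalence is t-exact, and on hearts it gives
\[
 \Perv_B(X)\cong\dgFlag(\mathcal E).
\]
\end{theorem}

The t-structure on $\dgPer(\mathcal E)$ and its heart
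$\dgFlag(\mathcal E)$ are recalled in subsection~\ref{s:main}.

Theorem~\ref{t:intro} is a case of a conjecture of Soergel and Lunts
\cite{SoeL,Lun}. Other cases are treated in \cite{BL,Lun,Gui,SVW}. The
difficulty is always to show that a dg algebra of endomorphisms is formal.
For flag varieties this has been done by building a theory of weights on
the level of complexes. Schn\"urer constructs resolutions by mixed Hodge
modules, makes them compatible along a tower of approximations, and takes a
limit of categories. Soergel, Virk and Wendt \cite{SVW} use equivariant
motives, and Ho and Li \cite{HL} use graded $\ell$-adic sheaves. The
shortest route so far is the Frobenius argument going back to
\cite[5.3.7]{WeilII}. It is sketched for equivariant sheaves in
\cite[6.5]{BF} and worked out in the two appendices of \cite{PV}. It
requires an $\ell$-adic dg enhancement with a Frobenius action, purity of
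that action, and a passage between positive characteristic and $\CC$.
Real coefficients require a further descent.

Our proof stays in characteristic zero and needs none of these
constructions. Its geometric input is the Riemann--Hilbert correspondence
on smooth projective varieties and the fact that the period of a divisor
class is
\[
 \tau:=2\pi\sqrt{-1}.
\]
The decomposition theorem is used only at the end, to exchange
Bott--Samelson sheaves for intersection complexes. There are three steps.

\textbf{Step 1} (see section~\ref{s:dg}).
Suppose that a dg algebra over $\QQ$ becomes equivalent over $\CC$ to one
defined over $\Qb$, and that the two structures on cohomology differ by
$\tau^p$ in degree $2p$. Since $\tau$ is transcendental, we can
differentiate the equivalence with respect to $\tau$. This lifts the degree
derivation of the cohomology, and formality follows. The existence of such
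a lift is a linear problem. Hence it is enough to solve it over $\CC$ and
in each bounded range of degrees.

\textbf{Step 2} (see section~\ref{s:bs}).
Let $f:Y\to X$ be a disjoint union of Bott--Samelson resolutions and
$L=f_*\QQ_Y$. The extension algebra of $L$ acts faithfully on the
equivariant cohomology of $Y$, which is generated by divisor classes. On
each finite dimensional approximation of the Borel construction,
$L\otimes\CC$ comes from a complex of $\mathcal D$-modules defined over
$\Qb$.

\textbf{Step 3} (see section~\ref{s:formality}).
By Step 2, the dg endomorphism algebra of $L$ satisfies the assumptions of
Step 1. A change of generator then gives Theorem~\ref{t:intro}.

Several ingredients are borrowed. The reduction to formality follows
\cite{BL,Lun}, and the approximations are those used in \cite{Sch}. That
lifting the grading symmetry implies formality is an idea of Sullivan
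\cite{Sul}. Its infinitesimal form, Lemma~\ref{l:euler}, is due to Seidel
\cite[Theorem~2.6]{AS} and is close to Kaledin's obstruction theory
\cite{Kal}. Descent of formality, and its detection at finite orders, are
also known; see \cite{Sul,LunF,Emp}. Lemma~\ref{l:faithful} is the easy
half of a theorem of Soergel and Ginzburg \cite{Soe,Gin}, in equivariant
form. Periods have long been regarded as a source of Galois symmetries
(see \cite{Ayo}). What we have not seen elsewhere is the use of the
transcendence of $\pi$ to produce the lift, as in
Proposition~\ref{p:periods}.

\section{Differential Graded Algebras}
\label{s:dg}

\subsection{Review of $A_\infty$-Morphisms}

For a graded vector space $H$, let
$C(H)=\bigoplus_{j\geq1}H[1]^{\otimes j}$, with the deconcatenation
coproduct $\Delta$. We call $j$ the \define{length}. Coderivations and
coalgebra maps with values in $C(H)$ are given by the usual formulas in
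terms of their \define{components}, which are multilinear maps with values
in $H$. A dg algebra structure on $A$ makes $C(A)$ a dg coalgebra, and an
\define{$A_\infty$-morphism} is a map of such dg coalgebras. No condition
is imposed on units. We call $A$ \define{formal} if there is an
$A_\infty$-morphism $\Ho(A)\to A$ inducing the identity on cohomology.

We use the following standard facts over a field
(\cite[\S3]{KelA}, \cite{LV}, \cite{KelD}).

\begin{enumerate}[label=(A\arabic*)]
\item\label{a:minimal}
A dg algebra $A$ with cohomology $H$ has a \define{minimal model}. This is
a square zero coderivation $b=b_2+b_3+\cdots$ of degree one on $C(H)$,
together with a dg coalgebra map $(C(H),b)\to C(A)$ that induces the
identity of $H$. Here $b_j$ comes from a map $H^{\otimes j}\to H$ of degree
$2-j$, and $b_2$ comes from the product.

\item\label{a:invert}
If an $A_\infty$-morphism between dg algebras or minimal models is
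bijective on cohomology, the inverse bijection is again induced by an
$A_\infty$-morphism.

\item\label{a:formal}
If $A$ is formal, there is a triangulated equivalence
$\dgPer(A)\cong\dgPer(\Ho(A))$ taking $A$ to $\Ho(A)$.
(The cobar construction of $C(\Ho(A))$ maps quasi-isomorphically to both
$A$ and $\Ho(A)$. Adjoin units to all three algebras, apply the invariance
of $\dgPer$ under quasi-isomorphisms, and discard the factor belonging to
the new unit.)

\item\label{a:keller}
Let $I$ be a bounded below complex of injectives in a Grothendieck
category, or a homotopically projective dg module. Write $\cEnd(I)$ for its
dg algebra of endomorphisms. The thick subcategory generated by $I$ in the
derived category is equivalent to $\dgPer(\cEnd(I))$, with $I$ going to
$\cEnd(I)$.
\end{enumerate}

\begin{lemma}
\label{l:functor}
Let $k\subset k'$ be fields. Let $\Phi$ be a $k$-linear dg functor from
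bounded below complexes in a $k$-linear Grothendieck category to those in a
$k'$-linear one, and assume that it preserves quasi-isomorphisms. Let $I$
and $J$ be bounded below complexes of injectives with $\Phi(I)\cong J$ in
the derived category. Then the resulting map
$\Ext(I)\otimes_kk'\to\Ext(J)$ is induced by an $A_\infty$-morphism
$\cEnd(I)\otimes_kk'\to\cEnd(J)$.
\end{lemma}

\begin{proof}
Represent the isomorphism by a chain map $u:\Phi(I)\to J$. Let $A''$ be
the dg algebra of those endomorphisms of $\op{cone}(u)$ that preserve the
subcomplex $J$. We have maps of dg algebras
\[
 \cEnd(I)\otimes_kk'\longrightarrow\cEnd(\Phi(I))
 \longleftarrow A''\longrightarrow\cEnd(J).
\]
The middle one is onto, and its kernel $\cHom(\op{cone}(u),J)$ is acyclic.
Invert it by \ref{a:invert}. A cocycle of $A''$ gives endomorphisms of
$\Phi(I)$ and $J$ that $u$ intertwines up to homotopy, so the map on
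cohomology is the stated one.
\end{proof}

\subsection{Euler Coderivations and Formality}

Let $A$ be a dg algebra over $\QQ$ with cohomology $H$ and minimal model
$(C,b)$, where $C=C(H)$. An \define{Euler coderivation} of $C$ is a
coderivation of degree zero that commutes with $b$ and acts on $H^i$ as
multiplication by $i$, for all $i$. We use the same term for dg
subcoalgebras of $C$, and after extending scalars.

\begin{lemma}[Seidel]
\label{l:euler}
If $C$ has an Euler coderivation $D$, then $A$ is formal.
\end{lemma}

\begin{proof}
Let $\Gamma$ multiply each homogeneous element of $C$ by its degree. It is
a coderivation with $\Gamma b=b(\Gamma+1)$, and it acts on $H^i$ by $i-1$.
So the coderivation $\Lambda=D-\Gamma$ is the identity in length one and
satisfies $\Lambda b=b(\Lambda-1)$.

On a tensor of length $j$, therefore, $\Lambda$ is multiplication by $j$
modulo shorter tensors. Hence $C$ is the direct sum of the eigenspaces
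$C_{(j)}$ of $\Lambda$ for the eigenvalues $j\geq1$. Each $C_{(j)}$
consists of elements of length at most $j$, and taking the part of length
$j$ is a bijection $C_{(j)}\to H[1]^{\otimes j}$. Let $\theta:C\to C$ be
the sum of these bijections. We have
\[
 \Delta C_{(j)}\subset\bigoplus_{p+q=j}C_{(p)}\otimes C_{(q)},
 \qquad bC_{(j)}\subset C_{(j-1)}.
\]
Comparing the terms of greatest length shows that $\theta$ is a coalgebra
map and that $\theta b=b_2\theta$. The composition of
$\theta^{-1}:(C,b_2)\to(C,b)$ with $(C,b)\to C(A)$ is the required
$A_\infty$-morphism.
\end{proof}

\subsection{Periods and Formality}

\begin{proposition}
\label{p:periods}
Let $A$ be a dg algebra over $\QQ$ whose cohomology $H$ is bounded below,
finite dimensional in each degree, and zero in odd degrees. Assume that for
every $N\geq0$ there are a dg algebra $A'$ over $\Qb$, with cohomology
$H'$, and an $A_\infty$-morphism $A\otimes\CC\to A'\otimes_\Qb\CC$ whose
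effect $\varphi$ on cohomology satisfies:
\begin{enumerate}[label=(\alph*)]
\item\label{i:bij} $\varphi$ is bijective in degrees $\leq N$;
\item\label{i:per} $\varphi(\tau^pH^{2p})\subset H'^{\,2p}$ for $2p\leq N$.
\end{enumerate}
Then $A$ is formal.
\end{proposition}

\begin{proof}
Choose $c\geq1$ with $H^i=0$ for $i\leq-c$. Let $(C,b)$ be a minimal model
of $A$, and let $C_N\subset C$ be spanned by the tensors
$a_1\otimes\dots\otimes a_j$ of homogeneous elements of $H$ with
\[
 (\deg a_1+c)+\dots+(\deg a_j+c)\leq N.
\]
Each summand on the left is positive. So $C_N$ is a finite dimensional
subcoalgebra involving only $H^{\leq N}$, and $C=\bigcup_NC_N$. The
components of $b$, and those of any coderivation or coalgebra map of degree
zero, have degree $\leq0$ as maps defined on $H^{\otimes j}$. Hence none of
these maps increases the sum on the left.

Fix $N$. Take a minimal model $(C',b')$ of $A'$ over $\Qb$ and define
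$C'_N$ using the same $c$. By \ref{a:minimal} and \ref{a:invert}, the given
morphism yields a dg coalgebra map
\[
 F:C_N\otimes\CC\longrightarrow C'_N\otimes_\Qb\CC.
\]
On tensors of length $j$ it equals $\varphi^{\otimes j}$ modulo shorter
tensors, so it is bijective by \ref{i:bij}.

By Lindemann's theorem \cite{Lin}, $\tau$ is transcendental. Derivations
extend along field extensions in characteristic zero, so there is a
derivation $\partial$ of the field $\CC$ with
\[
 \partial(\Qb)=0,\qquad \partial(\tau)=-2\tau.
\]
Write $F$ as a matrix, using homogeneous bases of $H$ over $\QQ$ and of
$H'$ over $\Qb$. Let $\dot F$ be the $\CC$-linear map obtained by applying
$\partial$ to each entry. The matrices of $b$, $b'$ and $\Delta$ have
entries in $\Qb$. Differentiating $Fb=b'F$ and
$\Delta F=(F\otimes F)\Delta$ therefore gives
\[
 \dot Fb=b'\dot F,\qquad
 \Delta\dot F=(\dot F\otimes F+F\otimes\dot F)\Delta.
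\]
Thus $F^{-1}\dot F$ is a coderivation of degree zero commuting with $b$.
By \ref{i:per}, the entries of $F$ on $H^{2p}$ lie in $\tau^{-p}\Qb$, so
$\dot F=2pF$ there. We have found an Euler coderivation of
$C_N\otimes\CC$.

The Euler coderivations of $C_N$ are the solutions of a finite system of
inhomogeneous linear equations over $\QQ$. This system is solvable over
$\CC$, so its rational solutions form a nonempty finite dimensional affine
space $Z_N$. Restriction gives affine maps $Z_{N+1}\to Z_N$. For fixed $N$
the images of the $Z_{N'}$, $N'\geq N$, in $Z_N$ stabilize by dimension,
and the stable images surject onto each other. Hence $\varprojlim Z_N$ is
not empty. Its elements are Euler coderivations of $C$, and
Lemma~\ref{l:euler} applies.
\end{proof}

\section{Bott--Samelson Sheaves}
\label{s:bs}

In this section sheaves have rational coefficients unless we say otherwise,
and functors between derived categories are derived.

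\subsection{The Borel Construction}

Identify $T$ with $(\CC^*)^r$ and put $E_n=(\CC^{n+1}\setminus\{0\})^r$ and
$E_\infty=\varinjlim E_n$. For a $T$-variety $Z$ and $n\leq\infty$ let
$Z_n=E_n\times_TZ$. The free $B$-space $B\times_TE_n$ is $n$-acyclic, and
$X_n=(B\times_TE_n)\times_BX$. So the construction of the equivariant
derived category \cite[1.9, 2.2, 2.3, 2.7]{BL} gives the following, for any
coefficient field.

\begin{enumerate}[label=(B\arabic*)]
\item\label{b:full}
$\Db_{B,c}(X)\subset\Db_T(X)\subset\Db(X_\infty)$ are full triangulated
subcategories, closed under direct summands.

\item\label{b:approx}
Given $F,F'\in\Db_{B,c}(X)$ and $N$, the restriction map
\[
 \Ext^i(F,F')\to\Ext^i(F|_{X_n},F'|_{X_n})
\]
is bijective for all $i\leq N$ once $n$ is large enough.
\end{enumerate}

For $S\in\mathcal S$, of dimension $d_S$, write $S=BwP/P$ with $w$ of
minimal length. Choose a reduced expression $w=s_1\cdots s_{d_S}$, and let
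\[
 f_S:Y_S=P_{s_1}\times_B\dots\times_BP_{s_{d_S}}/B\longrightarrow X
\]
be the multiplication map, where $P_s$ is the minimal parabolic subgroup
belonging to $s$. This map is proper and $B$-equivariant, has image
$\overline S$, and is an isomorphism over $S$. The variety $Y_S$ is a tower
of $\mathbb P^1$-bundles with $B$-equivariant sections. Let $f:Y\to X$ be
the disjoint union of the $f_S$, and put
\[
 L=f_*\QQ_Y\in\Db_{B,c}(X),\qquad H=\Ext(L),\qquad R=\Ho^*_T(\mathrm{pt}).
\]

\subsection{The Action on Cohomology}

\begin{lemma}
\label{l:faithful}
The graded $R$-module $H$ is free of finite rank and vanishes in odd
degrees. The algebra $H$ acts faithfully on $\Ho^*_T(X,L)=\Ho^*_T(Y)$.
\end{lemma}

\begin{proof}
Let $\CC^*$ act through a regular dominant cocharacter of $T$. Each
$S\in\mathcal S$ contains one fixed point $x_S$ and is its attracting set.
There are finitely many fixed points in $Y_S$, since it embeds
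equivariantly in $(G/B)^{d_S}$. Hence the attracting sets pave $Y$ by
affine spaces \cite{BB}. As $f^{-1}(S)$ is a union of such sets, it has no
odd cohomology with compact supports. A unipotent subgroup of $B$ acts
simply transitively on $S$, so $f^{-1}(S)\cong S\times f^{-1}(x_S)$.
Therefore $f^{-1}(x_S)$ has no odd cohomology.

Let $l_S:S\to X$ be the inclusion. We have shown that the cohomology
sheaves of $l_S^*L$, which are constant, lie in even degrees. Since
$\Ho^*_T(S)=R$ is even, $l_S^*L$ is a finite sum of even shifts of $\QQ_S$.
The same holds for $l_S^!L$ by Verdier duality, because $Y$ is smooth and
$f$ is proper. Thus $\Ext(l_S^*L,l_S^!L)$ is even and free of finite rank
over $R$. If $U$ is an open union of orbits in which $S$ is closed, there
is a long exact sequence
\[
 \cdots\to\Ext(l_S^*L,l_S^!L)\to\Ext(L|_U)\to\Ext(L|_{U\setminus S})
 \to\cdots.
\]
Induction on $U$ proves the first assertion.

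Let $i:X^T\to X$ be the inclusion and $j$ the inclusion of the complement.
By the localization theorem \cite[\S3]{AB}, some homogeneous $h\neq0$ in
$R$ maps to zero in $\Ho^*_T(X\setminus X^T)$. So $h$ acts by zero on the
first term of the triangle
\[
 j_!j^*L\longrightarrow L\longrightarrow i_*i^*L\longrightarrow
\]
in $\Db_T(X)$. In particular, $h$ kills the cokernel of
$\Ho^*_T(L)\to\Ho^*_T(i^*L)$.

Suppose that $a\in H^d$ acts by zero on $\Ho^*_T(L)$. Then $i^*a$ kills
$h\Ho^*_T(i^*L)$. At each fixed point, $i^*L$ is a sum of shifted constant
sheaves. So $\Ho^*_T(i^*L)$ is free over $R$, and $i^*a$ is determined by
its action on this module. It follows that $i^*a=0$. Hence $a$ factors
through $j_!j^*L[d]$, which gives $ha=0$. As $H$ is free, $a=0$.
\end{proof}

\subsection{The De Rham Form}
\label{s:derham}

Fix $n<\infty$. The group $G$ and the subgroups used above are defined over
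$\Qb$. So $f_n:Y_n\to X_n$ is a morphism of smooth projective varieties
over $\Qb$, and $L_n:=L|_{X_n}$ equals $f_{n*}\QQ$.

The algebraic de Rham cohomology $V=\Ho^*_\dR(Y_n/\Qb)$ is a $\Qb$-form of
$\Ho^*(Y_n,\CC)$, and the de Rham class of a divisor is $\tau$ times its
Betti class \cite[\S1]{DelH}. Each component of $Y_n$ is a tower of
$\mathbb P^1$-bundles with sections over $(\mathbb P^n)^r$. By the
Leray--Hirsch theorem, its cohomology ring is generated by classes of
divisors defined over $\Qb$. Consequently $V$ is even, and
\begin{equation}
\label{e:periods}
 V^{2q}=\tau^q\,\Ho^{2q}(Y_n,\Qb)\quad\text{inside }\Ho^{2q}(Y_n,\CC).
\end{equation}

For a bounded below complex $M$ of left $\mathcal D$-modules on the
$\Qb$-variety $X_n$, let
\[
 \DR(M)=\Omega^\bullet_{X_n^\an}\otimes_{\mathcal O}M^\an
\]
be its analytic de Rham complex, with $\Omega^0$ in degree zero. This is a
$\Qb$-linear dg functor that preserves quasi-isomorphisms. Analytification
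gives a map
\begin{equation}
\label{e:compare}
 \mathbb H^*(X_n,\Omega^\bullet_{X_n}\otimes_{\mathcal O}M)
 \longrightarrow\mathbb H^*(X_n^\an,\DR(M)),
\end{equation}
natural for morphisms in the derived category. From now on we take
\[
 M=\bigoplus_{S\in\mathcal S}(f_{S,n})_+\mathcal O\,[\dim X-d_S],
\]
where the subscript $+$ denotes the direct image of $\mathcal D$-modules.
We need two facts.

\begin{enumerate}[label=(D\arabic*)]
\item\label{d:push}
There is an isomorphism $\DR(M)\cong L_n\otimes\CC$ under which the image
of \eqref{e:compare} is $V$.

\item\label{d:rh}
The map $\Ext(M)\otimes_\Qb\CC\to\Ext(L_n\otimes\CC)$ induced by $\DR$ is
bijective.
\end{enumerate}

The first is the compatibility of de Rham complexes with proper direct
images \cite[4.2, 4.7]{HTT}. The projection formula gives
$\Omega^\bullet_{X_n}\otimes M\cong f_{n*}\Omega^\bullet_{Y_n}$ over $\Qb$,
and its analytic counterpart, followed by the Poincar\'e lemma, is the
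isomorphism in \ref{d:push}. For the second, $\Ext(M)$ commutes with the
flat base change $\Qb\subset\CC$ because $M$ is bounded and coherent. Over
$\CC$ the complex $M$ is regular holonomic
\cite[Theorem~6.1.5]{HTT}. By the Riemann--Hilbert correspondence, $\DR$ is
fully faithful on the bounded derived category of regular holonomic
complexes \cite[Theorem~7.2.2]{HTT}.

\section{Formality of Equivariant Derived Categories}
\label{s:formality}

\subsection{Formality of Bott--Samelson Sheaves}

\begin{theorem}
\label{t:formal}
Let $I$ be an injective resolution of $L$ on $X_\infty$. Then the dg
algebra $A=\cEnd(I)$ is formal.
\end{theorem}

\begin{proof}
We check the assumptions of Proposition~\ref{p:periods}. Those on
$H=\Ho(A)$ hold by Lemma~\ref{l:faithful}.

Fix $N$. The finite dimensional space $H^{\leq N}$ acts faithfully on
$\Ho^*_T(Y)$, so for some $N'$ no nonzero element of it kills
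$\Ho_T^{\leq N'}(Y)$. By \ref{b:approx} we can choose $n$ such that
$H\to\Ext(L_n)$ is bijective in degrees $\leq N$ and
$\Ho^*_T(Y)\to\Ho^*(Y_n)$ is bijective in degrees $\leq N+N'$. Then
$\Ext^{\leq N}(L_n)$ acts faithfully on $\Ho^*(Y_n)$. These statements
persist with complex coefficients, since $\Ext$ groups of constructible
complexes on $X_n$ commute with extension of the coefficient field.

Let $M$ be as in subsection~\ref{s:derham}. Let $I'$ be an injective
resolution of $M$, and put $A'=\cEnd(I')$ and $H'=\Ext(M)$. Let $J$ be an
injective resolution of $L_n\otimes\CC$. Apply Lemma~\ref{l:functor} to the
functors $F\mapsto F|_{X_n}\otimes\CC$ and $\DR$. We obtain
$A_\infty$-morphisms
\[
 A\otimes\CC\longrightarrow\cEnd(J)\longleftarrow A'\otimes_\Qb\CC.
\]
The second is bijective on cohomology by \ref{d:rh}. Inverting it gives a
morphism $A\otimes\CC\to A'\otimes_\Qb\CC$ that satisfies \ref{i:bij}.

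It remains to prove \ref{i:per}. For $2p\leq N$, the action on
$\Ho^*(Y_n,\CC)=V\otimes_\Qb\CC$ embeds
$H^{2p}\otimes\CC=H'^{\,2p}\otimes_\Qb\CC$ in $\End(V)\otimes_\Qb\CC$. By
\ref{d:push} and the naturality of \eqref{e:compare}, the subspace
$H'^{\,2p}$ lands in $\End(V)$. Hence
\[
 H'^{\,2p}=(H'^{\,2p}\otimes_\Qb\CC)\cap\End(V).
\]
An element $a\in H^{2p}$ maps $\Ho^{2q}(Y_n,\Qb)$ to
$\Ho^{2p+2q}(Y_n,\Qb)$. By \eqref{e:periods}, $\tau^pa$ preserves $V$, and
so it lies in $H'^{\,2p}$.
\end{proof}

\subsection{Passage to Intersection Cohomology Complexes}
\label{s:main}

We return to the coefficient field $K$. Let $e_S\in\mathcal E^0$ be the
projector onto $\IC_B(S)$. The algebra $\mathcal E$ vanishes in negative
degrees, and $\mathcal E^0=\prod_SKe_S$. For algebras of this kind it is
shown in \cite[Theorem~2]{SchP} that $\dgPer(\mathcal E)$ has a bounded
t-structure whose heart is a finite length category with simple objects
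$e_S\mathcal E$. This heart is equivalent to the category
$\dgFlag(\mathcal E)$ of dg modules having a finite filtration with
subquotients among the $e_S\mathcal E$. That purely algebraic result serves
here only to name the t-structure and its heart.

\begin{theorem}
\label{t:main}
For every field $K$ of characteristic zero there is a triangulated
equivalence
\[
 \Db_{B,c}(G/P)\cong\dgPer(\Ext(\IC_B(\mathcal S)))
\]
that takes $\IC_B(S)$ to $e_S\mathcal E$. It is t-exact for the perverse
t-structure and the t-structure above, and it restricts to an equivalence
$\Perv_B(G/P)\cong\dgFlag(\mathcal E)$.
\end{theorem}

\begin{proof}
Put $L_K=L\otimes K$ and $H_K=H\otimes K$, and let $A_K$ be the dg
endomorphism algebra of an injective resolution of $L_K$.
Lemma~\ref{l:functor} gives an $A_\infty$-morphism $A\otimes K\to A_K$. It
is bijective on cohomology, as one checks on the $X_n$ using
\ref{b:approx}. By Theorem~\ref{t:formal}, $A_K$ is formal, with
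cohomology $H_K$.

By the decomposition theorem (\cite[6.2.5]{BBD}, \cite{dCM},
\cite[5.3]{BL}), the complex $f_{S*}K[d_S]$ is a sum of shifted simple
equivariant perverse sheaves. One of the summands is $\IC_B(S)$, since
$f_S$ has image $\overline S$ and is an isomorphism over $S$. The
$\IC_B(S)$ generate $\Db_{B,c}(X)$, which is therefore the thick
subcategory generated by $L_K$. Now \ref{b:full}, \ref{a:keller} and
\ref{a:formal} give
\[
 \Db_{B,c}(X)\cong\dgPer(A_K)\cong\dgPer(H_K),\qquad L_K\mapsto H_K.
\]
Under this equivalence $\IC_B(\mathcal S)$ goes to
$Q=\bigoplus_S\varepsilon_SH_K[d_S]$, for certain idempotents
$\varepsilon_S\in H_K^0$. The dg module $Q$ is homotopically projective,
generates $\dgPer(H_K)$, and has zero differential. So $\cEnd(Q)$ has zero
differential and equals its cohomology $\mathcal E$. A second application
of \ref{a:keller} gives $\dgPer(H_K)\cong\dgPer(\mathcal E)$. The composite
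equivalence takes $\IC_B(S)$ to $e_S\mathcal E$.

Both t-structures are bounded and have hearts of finite length. In such a
t-structure, the objects in degrees $\leq0$ (resp.\ $\geq0$) are the
iterated extensions of simple objects of the heart placed in degrees
$\leq0$ (resp.\ $\geq0$). Our equivalence matches the simple objects, so it
is t-exact and identifies the hearts.
\end{proof}

\begin{remark}
The non-equivariant analogue
$\Db(X,\mathcal S)\cong\dgPer(\Ext(\IC(\mathcal S)))$ of
\cite[Theorem~2]{Sch} has the same proof, with no approximation. One works
on $X_0=X$ and takes $n=0$ for every $N$. The faithfulness of the action of
$\Ext(L_0)$ on $\Ho^*(Y)$ is then supplied by Ginzburg's theorem
\cite{Gin}. We do not discuss the compatibility of the two equivalences
with the forgetful functor, which is the subject of a separate remark in
\cite{Sch}.
\end{remark}

\end{document}
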